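\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill\rule{0.5em}{0.5em}\bigskip}
\begin{document}

\title{Disjoint perfect matchings of highly edge-connected regular graphs superpositioned by the Petersen graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thomassen asked whether every $r$-edge-connected $r$-regular graph of even order has $r-2$ pairwise disjoint perfect matchings. The answer is known to be negative for even $r\geq4$, while the odd case was left open. We give two sufficient conditions under which a superposition of a regular graph has few disjoint perfect matchings, and we apply both to multigraphs obtained from the Petersen graph. The first condition answers Thomassen's question in the negative for every odd $r\geq7$, so that $r=5$ is the only remaining value. The second condition yields, for $l\geq2$ and $r\geq\max\{2l,3l-3\}$, a $2l$-edge-connected $r$-graph with at most $(l-1)r/(r-2l+3)$ pairwise disjoint perfect matchings. For $r>l(2l-3)$ this lowers the known bound $3l-6$ to the value $l-1$ conjectured by Ma, Mattiolo, Steffen and Wolf. In that range, the same graphs cannot be covered by $2r-l$ perfect matchings. All examples can be chosen simple.
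\end{abstract}

\textit{Keywords:} perfect matching; $r$-graph; edge-connectivity; superposition; Petersen graph.

\textit{AMS Subject Classification numbers:} 05C70, 05C15, 05C40

\section{Introduction}

Graphs in this paper are finite and loopless, but they may have parallel edges. For a graph $G$ and a set $X\subseteq V(G)$, let $\partial_G(X)$ be the set of edges with exactly one end in $X$. An $r$-regular graph $G$ is an \emph{$r$-graph} if $|\partial_G(X)|\geq r$ whenever $|X|$ is odd. In particular, every $r$-edge-connected $r$-regular graph of even order is an $r$-graph.

Every $r$-graph has a perfect matching \cite{Seymour}. Thomassen \cite[Problem 1]{Thomassen} asked whether maximal edge-connectivity guarantees much more.

\begin{problem}[Thomassen]\label{Prob}
Does every $r$-edge-connected $r$-regular graph of even order have $r-2$ pairwise disjoint perfect matchings?
\end{problem}

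For $r=3$ the answer is positive by Petersen's theorem. A negative answer was given by Rizzi \cite{Rizzi} for $r=4$, by Mattiolo and Steffen \cite{MS} for all $r\equiv0\pmod4$, and by Ma, Mattiolo, Steffen and Wolf \cite{MMSW1} for $r\equiv2\pmod 4$, $r\geq6$. The authors of \cite{MMSW1} point out that their methods are confined to even $r$. To our knowledge, no odd $r\geq5$ has been settled before.

\paragraph{Packings and covers.}
A \emph{packing} of $G$ is a list of pairwise disjoint perfect matchings. A \emph{cover} of $G$ is a list of perfect matchings whose union is $E(G)$. The \emph{size} of either is the length of the list. Following \cite{MMSW2}, for $t\leq r$ let $m(t,r)$ be the largest $k$ such that every $t$-edge-connected $r$-graph has a packing of size $k$. Problem \ref{Prob} asks whether $m(r,r)\geq r-2$.

Rizzi \cite{Rizzi} proved that $m(4,r)=1$ for every $r\geq4$. For higher connectivity, it is shown in \cite{MMSW2} that
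\[
m(2l,r)\leq3l-6\qquad\text{for } l\geq3\text{ and } r\geq2l,
\]
and the following improvement is proposed there.

\begin{conjecture}[Ma, Mattiolo, Steffen, Wolf]\label{Con}
If $l\geq2$ and $r\geq2l$, then $m(2l,r)\leq l-1$.
\end{conjecture}

As for covers, Seymour's generalized Berge--Fulkerson conjecture \cite{Seymour} implies that every $r$-graph has a cover of size $2r-1$. Mazzuoccolo \cite{Mazz} constructed $r$-graphs with no smaller cover.

\paragraph{Superpositioning regular graphs.}
Superposition, developed by Kochol \cite{Kochol} for snarks, replaces vertices and edges of a graph by larger pieces called supervertices and superedges. Sedlar and \v{S}krekovski \cite{SS} also analyze such graphs. They reduce a coloring question to the states which each piece admits on its connectors, and they single out a \emph{dock} through which a piece meets the rest of the graph. When one piece does not behave as required, they treat two or three pieces together as a \emph{chunk}. Their subject is the Petersen Coloring Conjecture, which has since been disproved in general \cite{Goedgebeur,Putman}.

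In \cite{SS} this method shows that certain boundary states are available. We borrow the terms dock and chunk, and argue for perfect matchings and in the opposite direction, to show that certain states are not available. Here too a single piece is not enough, but a chunk of three is.

\paragraph{Perfect matchings of superpositioned graphs.}
We give two sufficient conditions for a superposition to have no large packing. The first one leads to Theorem \ref{Tm_main}, which states that
\[
m(r,r)\leq r-3\qquad\text{for every } r\geq6.
\]
This answers Problem \ref{Prob} for all odd $r\geq7$. The proof does not depend on the parity of $r$, so it also recovers the known even cases with $r\geq6$. The second condition leads to Theorem \ref{Tm_second}, which states that
\[
m(2l,r)\leq\left\lfloor\frac{(l-1)r}{r-2l+3}\right\rfloor
\qquad\text{for } l\geq2\text{ and } r\geq\max\{2l,3l-3\},
\]
together with a corresponding lower bound for covers. In particular, Conjecture \ref{Con} holds whenever $r>l(2l-3)$.

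Our building blocks are Petersen graphs with multiplied edges. These go back to Meredith \cite{Meredith} and are also the building blocks in \cite{Rizzi,MS,MMSW1,MMSW2}. The obstruction in Lemma \ref{L_parity} is the familiar parity obstruction of these graphs. The idea of enlarging a gadget by one edge at a time, used in Proposition \ref{P_grow}, goes back to Rizzi \cite{Rizzi}; related inductions appear in \cite{Mazz,MMSW2}. What we add are the two counting constructions of Section 3, and a version of this induction in which $r$ stays fixed and the edge-connectivity stays at least $2l$.

\section{Preliminaries}

From now on $r\geq3$ and $1\leq t\leq r$. A \emph{bundle} is the set of all edges joining two adjacent vertices, and its \emph{multiplicity} is the number of these edges.

\begin{definition}
Let $H$ be an $r$-graph and $u\in V(H)$. The \emph{supervertex} $H_u$ is obtained by deleting $u$ and keeping the $r$ edges at $u$ as semiedges, which form its \emph{connector}. To \emph{superposition} a vertex $v$ of an $r$-graph $G$ by $H_u$ means to join the semiedges of $G_v$ to those of $H_u$ along some bijection.
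\end{definition}

Each of the $r$ resulting edges is regarded both as an edge of $G$ and as an edge of $H$.

\begin{definition}
Let $H$ be an $r$-graph with a bundle $uw$ of multiplicity $r-s$, where $1\leq s\leq r-1$. The \emph{superedge} $H_{u,w}$ of \emph{width} $s$ is obtained by deleting $u$, $w$ and this bundle. The other $s$ edges at $u$ and the other $s$ edges at $w$ are kept as semiedges and form two connectors. To \emph{superposition} a bundle $pq$ of multiplicity $s$ by $H_{u,w}$ means to delete the bundle and attach one connector to $p$ and the other to $q$.
\end{definition}

The next lemma is standard, and we include its short proof.

\begin{lemma}\label{L_conn}
Let $G$ and $H$ be $t$-edge-connected $r$-graphs. If $G^*$ arises from $G$ by superpositioning a vertex by $H_u$ or a bundle by $H_{u,w}$, then $G^*$ is a $t$-edge-connected $r$-graph.
\end{lemma}

\begin{proof}
Superpositioning the bundle $pq$ by $H_{u,w}$ is a special case of superpositioning $p$ by $H_u$. Namely, join the $r-s$ semiedges at $w$ to the edges at $p$ outside the bundle, so that $w$ takes the place of $p$. Hence we may assume that a vertex $v$ is superpositioned. Clearly $G^*$ is $r$-regular and has even order.

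Let $X$ be a nonempty proper subset of $V(G^*)$, and put $X_1=X\cap V(G)$ and $X_2=X\cap V(H)$. As $G-v$ has odd order, after complementing $X$ if necessary we may assume that $|X_1|$ is odd. We have
\[
|\partial_G(X_1)|+|\partial_H(X_2\cup\{u\})|\leq|\partial_{G^*}(X)|+r.
\]
Indeed, a connector edge is counted twice on the left only if it lies in $\partial_{G^*}(X)$. Any other edge is counted once if it lies in $\partial_{G^*}(X)$, and not at all otherwise. Since $|\partial_G(X_1)|\geq r$, it follows that $|\partial_{G^*}(X)|\geq|\partial_H(X_2\cup\{u\})|$.

The set $X_2\cup\{u\}$ has the same parity as $X$. If it is a proper subset of $V(H)$, then $|\partial_{G^*}(X)|\geq t$, and $|\partial_{G^*}(X)|\geq r$ for odd $|X|$. Otherwise $\partial_{G^*}(X)=\partial_G(X_1\cup\{v\})$, where $X_1\cup\{v\}$ is a proper subset of $V(G)$ with the parity of $X$, and the same bounds follow.
\end{proof}

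\paragraph{States of perfect matchings on connectors.}
A supervertex has odd order. A superedge has even order and is attached to only two vertices. This gives the following.

\begin{observation}\label{Obs}
Let $M$ be a perfect matching of a superposition of $G$.
\begin{itemize}
\item[i)] $M$ contains at least one connector edge of a supervertex $H_u$. If it contains exactly one, then its edges in $H$ form a perfect matching of $H$.
\item[ii)] If a bundle $pq$ is superpositioned by $H_{u,w}$, then $M$ contains either exactly one edge of each connector, or no connector edge. In the first case we say that $M$ \emph{passes} the superedge, and its edges in $H$ form a perfect matching of $H$ which avoids the bundle $uw$. In the second case they form a perfect matching of $H$ after an edge $uw$ is added.
\item[iii)] In the setting of ii), a perfect matching of $G$ is obtained from $M$ by removing its edges in $H$ and, if $M$ passes the superedge, adding an edge $pq$.
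\end{itemize}
\end{observation}

Parallel edges are only a convenience, as the construction of Meredith \cite{Meredith} shows.

\begin{proposition}\label{P_simple}
Let $G$ be a $t$-edge-connected $r$-graph, and let $G'$ arise by superpositioning every vertex of $G$ by $(K_{r,r})_u$. Then $G'$ is a simple $t$-connected $r$-graph. If $G'$ has a packing (resp.\ cover) of size $k$, then so does $G$.
\end{proposition}

\begin{proof}
By Lemma \ref{L_conn}, $G'$ is an $r$-graph. Each supervertex is a $K_{r-1,r}$ with $r-1$ \emph{inner} and $r$ \emph{outer} vertices, and each outer vertex has exactly one connector edge. So $G'$ is simple. A perfect matching of $G'$ matches the inner vertices to outer ones, so it contains exactly one edge of each connector. It therefore restricts to a perfect matching of $G$, which proves the last statement.

Let $S\subseteq V(G')$ with $|S|<t$. Suppose first that $S$ contains all inner vertices of the supervertex which replaces some $v$. Then $t=r$ and $S$ contains nothing else. Every component of $G-v$ sends at least $r$ edges to $v$, so $G-v$ is connected, and hence so is $G'-S$. Otherwise every supervertex keeps an inner and an outer vertex, and so remains connected. Since $S$ destroys fewer than $t$ edges of $G$, the graph $G'-S$ is again connected.
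\end{proof}

\section{Sufficient conditions for a superposition to have no large packing}

\subsection{Blocking docks and the first sufficient condition}

A \emph{dock} of a supervertex $H_u$ is a subset $D$ of its connector. The dock is \emph{blocking} if every packing of $H$ of size $r-2$ leaves at most one edge of $D$ uncovered.

\begin{theorem}\label{Tm_first}
Let $r\geq6$ and let $H$ be an $r$-edge-connected $r$-graph. If some supervertex $H_u$ has a blocking dock $D$ with $3|D|\geq r+2$, then there is an $r$-edge-connected $r$-graph of order $3r(|V(H)|-1)+r+2$ which has no packing of size $r-2$.
\end{theorem}

\begin{proof}
Choose integers $d_1,d_2,d_3$ with sum $r+2$, any two of which differ by at most one. Since $r\geq6$, we have $r+2\leq3\lfloor r/2\rfloor$. Hence
\[
2\leq d_i\leq\min\{|D|,\,r/2\}\qquad\text{for } i=1,2,3.
\]
Let $\Delta$ be the triangle $x_1x_2x_3$ in which the side opposite to $x_i$ has multiplicity $d_i-1$. The degree of $x_i$ in $\Delta$ is $r-d_i$.

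The base graph $G$ consists of $r$ disjoint copies of $\Delta$ and an independent set $Y$ of $r+2$ further vertices. For each copy of $\Delta$, partition $Y$ into parts of sizes $d_1,d_2,d_3$ and join $x_i$ by single edges to all vertices of the $i$-th part. Then $G$ is $r$-regular and has order $4r+2$. Contracting the triangles turns it into $K_{r,r+2}$.

\bigskip\noindent\textbf{Claim 1.} \textit{$G$ is $r$-edge-connected.}

\medskip\noindent
A cut which splits no triangle is a cut of $K_{r,r+2}$, so it has at least $r$ edges. A cut which splits a triangle contains $r-d_i\geq r/2$ edges of that triangle, for some $i$. So we may assume that exactly one triangle $\Delta$ is split.

If the cut also splits $G-V(\Delta)$, then it contains a cut of $K_{r-1,r+2}$ and an edge of $\Delta$, hence at least $r$ edges. Otherwise one of its sides consists of one or two vertices of $\Delta$, and the cut has $r$ or $2r-2(d_i-1)>r$ edges. This proves Claim 1.

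\bigskip
Superposition every vertex of every triangle by its own copy of $H_u$. At a vertex $x_i$, do this so that the $d_i$ edges going to $Y$ belong to the dock $D$. By Lemma \ref{L_conn}, the resulting graph $\tilde G$ is an $r$-edge-connected $r$-graph, and it has the stated order. The three supervertices which replace one triangle will be called a \emph{chunk}.

Suppose that $\tilde G$ has a packing $M_1,\ldots,M_{r-2}$. The uncovered edges form a $2$-factor $F$.

\bigskip\noindent\textbf{Claim 2.} \textit{$F$ contains at most one dock edge of each supervertex.}

\medskip\noindent
Suppose that it contains two. Then at most $r-2$ connector edges of this supervertex are covered. By Observation \ref{Obs}.i), each $M_j$ contains at least one of them, and therefore exactly one. So the matchings $M_j$ restrict to a packing of $H$ of size $r-2$ which leaves two edges of $D$ uncovered. This is impossible, as $D$ is blocking.

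\bigskip\noindent\textbf{Claim 3.} \textit{$F$ contains at most two edges leaving each chunk.}

\medskip\noindent
Every edge leaving a chunk is a dock edge of one of its three supervertices. By Claim 2, at most three of these edges are in $F$. Since a $2$-factor meets every cut in an even number of edges, at most two are in $F$.

\bigskip
The set $Y$ is independent, so exactly $2(r+2)$ edges of $F$ join $Y$ to the chunks. There are $r$ chunks, so Claim 3 allows at most $2r$ such edges, a contradiction.
\end{proof}

\subsection{Narrow superedges and the second sufficient condition}

For $c\leq s$, a bundle of multiplicity $s$ may be used by up to $s$ members of a packing, and it must be used by at least $s$ members of a cover. We next consider superedges in which both numbers are shifted by $s-c$. A superedge $H_{u,w}$ of width $s$ is \emph{$c$-narrow} if the following two conditions hold:
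\begin{itemize}
\item[(P)] $H$ has at most $c$ pairwise disjoint perfect matchings which avoid the bundle $uw$;
\item[(C)] if a list of perfect matchings of $H$ covers all edges outside the bundle $uw$, then at least $2s-c$ of its members avoid this bundle.
\end{itemize}

\begin{theorem}\label{Tm_narrow}
Let $H$ be a $t$-edge-connected $r$-graph such that $H_{u,w}$ is a $c$-narrow superedge of width $s$. Then there is a $t$-edge-connected $r$-graph in which every packing has size at most $cr/s$ and every cover has size at least $2r-cr/s$.
\end{theorem}

\begin{proof}
Let $X$ and $Y$ be the sides of $K_{r,r}$, and fix $Y'\subseteq Y$ with $|Y'|=s$. Superposition every vertex of $X$ by its own copy of $H_u$, so that the $s$ connector edges outside the bundle $uw$ go to $Y'$. By Lemma \ref{L_conn}, the resulting graph $\tilde G$ is a $t$-edge-connected $r$-graph.

Let $M$ be a perfect matching of $\tilde G$. Each of the $r$ supervertices sends at least one edge of $M$ to $Y$. As $|Y|=r$, each sends exactly one. So $M$ restricts to a perfect matching of every copy of $H$. This restriction avoids the bundle $uw$ precisely when its connector edge goes to $Y'$, which happens in exactly $s$ copies.

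Now take a list of $k$ perfect matchings of $\tilde G$. For $x\in X$, let $k_x$ be the number of its members whose restriction to the copy at $x$ avoids the bundle $uw$. Then
\[
ks=\sum_{x\in X}k_x.
\]
For a packing, (P) gives $k_x\leq c$, so $ks\leq cr$. For a cover, (C) gives $k_x\geq2s-c$, so $ks\geq(2s-c)r$.
\end{proof}

\section{Application to graphs superpositioned by the Petersen graph}

The Petersen graph $P_{10}$ has exactly six perfect matchings $N_1,\ldots,N_6$. Any two of them share exactly one edge, and every edge lies in exactly two of them. We write $ij$ for the common edge of $N_i$ and $N_j$.

Let $\lambda=(\lambda_1,\ldots,\lambda_6)$ be a \emph{weighting}, by which we mean that every $\lambda_i$ belongs to $\{\frac12,\frac32,\frac52,\ldots\}$ and that $\lambda_1+\cdots+\lambda_6=r$. The graph $P(\lambda)$ is obtained from $P_{10}$ by replacing each edge $ij$ with a bundle $ij$ of multiplicity $\lambda_i+\lambda_j$. A perfect matching of $P(\lambda)$ has \emph{type} $i$ if it consists of one edge from each bundle of $N_i$. Every perfect matching has a type, and it uses the bundle $ij$ if and only if its type is $i$ or $j$.

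Throughout this section, $u$ and $w$ denote the ends of the bundle $12$.

\begin{lemma}\label{L_P}
Let $\mu$ be the largest multiplicity in $P(\lambda)$. Then $P(\lambda)$ is an $r$-graph with edge-connectivity at least $\min\{r,2(r-\mu)\}$.
\end{lemma}

\begin{proof}
For every vertex set $X$,
\[
|\partial_{P(\lambda)}(X)|=\sum_{i=1}^{6}\lambda_i\,|N_i\cap\partial_{P_{10}}(X)|.
\]
This equals $r$ if $|X|=1$, and it is at least $r$ whenever $|X|$ is odd. For even sets it suffices, by complementing, to consider $|X|\in\{2,4\}$.

If $|X|=2$, the cut has at least $2r-2\mu$ edges. If $|X|=4$, then $X$ induces a forest in $P_{10}$, and all but at most one of the edges of this forest have a common end. So $X$ spans at most $r+\mu$ edges of $P(\lambda)$, and the cut has at least $4r-2(r+\mu)=2(r-\mu)$ edges.
\end{proof}

\begin{lemma}\label{L_parity}
Let $s=\lambda_3+\lambda_4+\lambda_5+\lambda_6$. Then $P(\lambda)$ does not have $s$ pairwise disjoint perfect matchings which avoid the bundle $12$.
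\end{lemma}

\begin{proof}
Suppose that it does, and let $n_i$ of them have type $i$. Then $n_3+n_4+n_5+n_6=s$, and $n_i+n_j\leq\lambda_i+\lambda_j$ for all distinct $i,j\in\{3,4,5,6\}$. The inequalities of two complementary pairs add up to $s\leq s$, so all six of them are equalities. Hence
\[
2n_3=(n_3+n_4)+(n_3+n_5)-(n_4+n_5)=2\lambda_3,
\]
which is impossible because $2\lambda_3$ is odd.
\end{proof}

\begin{proposition}\label{P_dock}
For every $r\geq6$ there is a weighting $\lambda$ such that $P(\lambda)$ is $r$-edge-connected and the bundle $12$ is a blocking dock of $P(\lambda)_u$ of size $\lfloor r/2\rfloor$.
\end{proposition}

\begin{proof}
Put $d=\lfloor r/2\rfloor\geq3$. Choose $\lambda_1\geq\lambda_2$ with $\lambda_1+\lambda_2=d$ and $\lambda_1-\lambda_2\leq1$. Then
\[
2\leq r-d\leq d+1\leq2d-2\leq4\lambda_2.
\]
So we can choose $\lambda_3,\ldots,\lambda_6\in\{\frac12,\frac32,\ldots,\lambda_2\}$ with sum $r-d$. The largest multiplicity in $P(\lambda)$ is $d\leq r/2$, so $P(\lambda)$ is $r$-edge-connected by Lemma \ref{L_P}.

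Suppose that a packing of size $r-2$ leaves two edges of the bundle $12$ uncovered. Then it covers all other edges at $u$. In particular, $r-d=\lambda_3+\cdots+\lambda_6$ of its members avoid the bundle $12$, contrary to Lemma \ref{L_parity}.
\end{proof}

For $r\geq6$ we have $3\lfloor r/2\rfloor\geq r+2$. Thus Proposition \ref{P_dock} and Theorem \ref{Tm_first} give our main result, and its last sentence follows by applying Proposition \ref{P_simple} repeatedly.

\begin{theorem}\label{Tm_main}
For every $r\geq6$, and in particular for every odd $r\geq7$, there is an $r$-edge-connected $r$-regular graph of order $28r+2$ which does not have $r-2$ pairwise disjoint perfect matchings. Moreover, there are infinitely many simple $r$-connected $r$-regular graphs of even order with this property.
\end{theorem}

For example, for $r=7$ take $\lambda=(\frac32,\frac32,\frac32,\frac32,\frac12,\frac12)$. The base graph has seven triangles with doubled sides and nine further vertices, and the superposition has order $198$. The complement of five disjoint perfect matchings would have $18$ edges at these nine vertices, but the seven chunks can supply only $14$.

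We now turn to the second condition. For the rest of the section, let $l\geq2$ and $r\geq\max\{2l,3l-3\}$.

\begin{proposition}\label{P_grow}
For every integer $s$ with $l\leq s\leq r-2l+3$, some $2l$-edge-connected $r$-graph $H$ has an $(l-1)$-narrow superedge $H_{u,w}$ of width $s$.
\end{proposition}

\begin{proof}
Let $l-1\leq s\leq r-2l+2$. We construct a superedge of width $s+1$, assuming by induction that one of width $s$ is available if $s\geq l$. Put
\[
\lambda_3=s-\tfrac12,\qquad\lambda_4=\lambda_5=\lambda_6=\tfrac12.
\]
Choose $\lambda_1\geq\lambda_2$ with $\lambda_1+\lambda_2=r-s-1$ and $\lambda_1-\lambda_2\leq1$. This is possible because $r-s-1\geq2l-3\geq1$, and it gives a weighting $\lambda$.

The largest multiplicity in $P(\lambda)$ is that of the bundle $12$ or $13$. The first one is $r-s-1\leq r-l$. The second one is an integer satisfying
\[
\lambda_1+\lambda_3\leq\frac{r-s}{2}+s-\frac12=\frac{r+s-1}{2}\leq r-l+\frac12,
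\]
so it is also at most $r-l$. By Lemma \ref{L_P}, $P(\lambda)$ is $2l$-edge-connected.

The bundles $45$, $46$, $56$ are single edges, and the bundles $34$, $35$, $36$ have multiplicity $s$. If $s\geq l$, superposition each of the last three bundles by its own copy of the $(l-1)$-narrow superedge of width $s$. If $s=l-1$, leave them unchanged. By Lemma \ref{L_conn}, the resulting graph $H$ is a $2l$-edge-connected $r$-graph, and $H_{u,w}$ has width $s+1$.

By Observation \ref{Obs}.iii), every perfect matching of $H$ projects to a perfect matching of $P(\lambda)$ and so has a type. It avoids the bundle $uw$ if and only if its type is at least $3$. For $j\in\{4,5,6\}$, it passes the superedge at $3j$ (or uses the bundle $3j$, if $s=l-1$) if and only if its type is $3$ or $j$. For a given list of perfect matchings of $H$, let $n_i$ be the number of members of type $i$.

\bigskip\noindent\textbf{Claim 1.} \textit{$H_{u,w}$ satisfies} (P) \textit{with $c=l-1$.}

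\medskip\noindent
Let the members of the list be pairwise disjoint. The three single edges give $n_i+n_j\leq1$ for $4\leq i<j\leq6$. So at most one of $n_4,n_5,n_6$ is nonzero. Further, $n_3+n_j\leq l-1$ for $j=4,5,6$. If $s=l-1$, this holds because the bundle $3j$ has $l-1$ edges. If $s\geq l$, it follows from Observation \ref{Obs}.ii) and condition (P) for the superedge at $3j$. Hence $n_3+n_4+n_5+n_6\leq l-1$.

\bigskip\noindent\textbf{Claim 2.} \textit{$H_{u,w}$ satisfies} (C) \textit{with $c=l-1$.}

\medskip\noindent
Let the list cover all edges outside the bundle $uw$. Then $n_i+n_j\geq1$ for $4\leq i<j\leq6$, so we may assume that $n_5\geq1$ and $n_6\geq1$. Further, $n_3+n_4\geq2s-(l-1)$. If $s=l-1$, this holds because the $s$ edges of the bundle $34$ are covered. If $s\geq l$, it follows from Observation \ref{Obs}.ii) and condition (C) for the superedge at $34$. Hence
\[
n_3+n_4+n_5+n_6\geq2(s+1)-(l-1).
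\]

The two claims complete the induction.
\end{proof}

Taking $s=r-2l+3$ and $c=l-1$ in Theorem \ref{Tm_narrow}, and then applying Proposition \ref{P_simple}, we obtain the following.

\begin{theorem}\label{Tm_second}
Let $l\geq2$ and $r\geq\max\{2l,3l-3\}$, and put
\[
k=\left\lfloor\frac{(l-1)r}{r-2l+3}\right\rfloor.
\]
There are infinitely many simple $2l$-connected $r$-graphs in which every packing has size at most $k$ and every cover has size at least $2r-k$. In particular, $m(2l,r)\leq k$.
\end{theorem}

For $l\geq4$, the number $k$ equals the bound $3l-6$ of \cite{MMSW2} at $r=3l-3$, and it falls to $l-1$ as $r$ grows. Since $(l-1)r<l(r-2l+3)$ is equivalent to $r>l(2l-3)$, we have the next corollary.

\begin{corollary}\label{Cor}
Let $l\geq2$, $r\geq2l$ and $r>l(2l-3)$. Then $m(2l,r)\leq l-1$. Moreover, there are $2l$-edge-connected $r$-graphs which cannot be covered by $2r-l$ perfect matchings.
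\end{corollary}

For $l=2$ this recovers the bounds of Rizzi \cite{Rizzi} and Mazzuoccolo \cite{Mazz}. For $l=3$ it gives $m(6,r)\leq2$ for every $r\geq10$.

\section{Concluding remarks}

We have given two sufficient conditions (Theorems \ref{Tm_first} and \ref{Tm_narrow}) for a superposition to have few pairwise disjoint perfect matchings. Both turn a small local defect of a multiplied Petersen graph into a global one by counting edges at an independent set. The first condition keeps the edge-connectivity at its maximum value $r$. The second one gives up some connectivity in exchange for a much smaller packing.

Together with the case $r=4$ from \cite{Rizzi}, Theorem \ref{Tm_main} shows that the answer to Problem \ref{Prob} is negative for every $r\geq4$ other than $5$. We do not settle $r=5$. Every weighting with sum $5$ produces a bundle of multiplicity at least $3$, and hence a cut with at most four edges, so our building blocks are not available. This case also appears to be of a different kind. A negative answer would provide a $5$-edge-connected $5$-regular graph of even order which is not $5$-edge-colorable, and we know of no such graph. A positive answer would imply the Fan--Raspaud conjecture \cite{MMSW1}.

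Corollary \ref{Cor} confirms Conjecture \ref{Con} for all but finitely many $r$, for each fixed $l$. We do not prove the conjecture in the range $2l\leq r\leq l(2l-3)$. The gap is widest at $r=2l$, where the conjectured bound is $r/2-1$ and the best bound we know is $r-3$. This suggests the following question, to which Conjecture \ref{Con} predicts a negative answer.

\begin{problem}
Is there a constant $c$ such that, for every $r$, every $r$-edge-connected $r$-regular graph of even order has $r-c$ pairwise disjoint perfect matchings?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Goedgebeur} J. Goedgebeur, J. Jooken, E. M\'a\v{c}ajov\'a, D. Mattiolo, G. Mazzuoccolo, N. Ulyanov, Disproving the Petersen Coloring Conjecture: theoretical analysis and an infinite family of counterexamples, arXiv:2608.10028.

\bibitem{Kochol} M. Kochol, Snarks without small cycles, \emph{J. Combin. Theory Ser. B} \textbf{67} (1996) 34--47.

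\bibitem{MMSW1} Y. Ma, D. Mattiolo, E. Steffen, I. H. Wolf, Pairwise disjoint perfect matchings in $r$-edge-connected $r$-regular graphs, \emph{SIAM J. Discrete Math.} \textbf{37} (2023) 1548--1565.

\bibitem{MMSW2} Y. Ma, D. Mattiolo, E. Steffen, I. H. Wolf, Edge-connectivity and pairwise disjoint perfect matchings in regular graphs, \emph{Combinatorica} \textbf{44} (2024) 429--440.

\bibitem{MS} D. Mattiolo, E. Steffen, Highly edge-connected regular graphs without large factorizable subgraphs, \emph{J. Graph Theory} \textbf{99} (2022) 107--116.

\bibitem{Mazz} G. Mazzuoccolo, An upper bound for the excessive index of an $r$-graph, \emph{J. Graph Theory} \textbf{73} (2013) 377--385.

\bibitem{Meredith} G. H. J. Meredith, Regular $n$-valent $n$-connected nonHamiltonian non-$n$-edge-colorable graphs, \emph{J. Combin. Theory Ser. B} \textbf{14} (1973) 55--60.

\bibitem{Putman} B. Putman, A 112-vertex counterexample to the Petersen Coloring Conjecture, arXiv:2608.10012.

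\bibitem{Rizzi} R. Rizzi, Indecomposable $r$-graphs and some other counterexamples, \emph{J. Graph Theory} \textbf{32} (1999) 1--15.

\bibitem{SS} J. Sedlar, R. \v{S}krekovski, Normal $5$-edge-coloring of some snarks superpositioned by Flower snarks, arXiv:2306.13340.

\bibitem{Seymour} P. D. Seymour, On multi-colourings of cubic graphs, and conjectures of Fulkerson and Tutte, \emph{Proc. London Math. Soc.} \textbf{38} (1979) 423--460.

\bibitem{Thomassen} C. Thomassen, Factorizing regular graphs, \emph{J. Combin. Theory Ser. B} \textbf{141} (2020) 343--351.

\end{thebibliography}
\end{document}
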